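\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Nn}{\mathcal N_n}
\newcommand{\LK}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\sc Lipschitz-Killing Curvatures of\\ Arithmetic Random Waves:\\ a Short Proof of Second Chaos Dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
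\maketitle

\begin{abstract}
Cammarota, Marinucci and Rossi showed that the area, the boundary length and the Euler-Poincar\'e characteristic of an excursion set of an Arithmetic Random Wave are, up to a small remainder, explicit affine functions of the squared norm of the wave. For the Euler-Poincar\'e characteristic, their bound on the remainder assumes a local moment estimate. We give a short proof of their theorem which treats the three functionals together and needs no such assumption. We do not compute the chaotic expansions. The leading term is found by differentiating the expected value, and the remainder is controlled by Taylor's formula and B\'ezout's theorem.
\end{abstract}

\section{Introduction and general framework}

\subsection{Arithmetic Random Waves}

The study of Gaussian Laplace eigenfunctions on the torus $\T=\R^2/\Z^2$ began with \cite{ORW,RW}. The variance of their nodal length was found in \cite{KKW} and its limiting distribution in \cite{MPRW}. Cammarota, Marinucci and Rossi \cite{CMR} then described the fluctuations of the excursion sets at an arbitrary level. Their main theorem is the subject of this paper.

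Let $S$ be the set of positive integers that are sums of two squares. For $n\in S$ put
\[
E_n:=4\pi^2n,\qquad \Lambda_n:=\{\lambda\in\Z^2:|\lambda|^2=n\},\qquad \Nn:=\#\Lambda_n,
\]
and let $\Lambda_n^+\subset\Lambda_n$ contain one point from each pair $\pm\lambda$. Let $a_\lambda$, $\lambda\in\Lambda_n^+$, be independent complex Gaussian variables with density $\pi^{-1}e^{-|z|^2}$, and set $a_{-\lambda}:=\overline{a_\lambda}$. The Arithmetic Random Wave with eigenvalue $E_n$ is
\[
f_n(x):=\frac1{\sqrt{\Nn}}\sum_{\lambda\in\Lambda_n}a_\lambda e^{2\pi i\langle\lambda,x\rangle},\qquad x\in\T .
\]
Its centred squared norm is
\[
W_n:=\|f_n\|_{L^2(\T)}^2-1=\frac{2}{\Nn}\sum_{\lambda\in\Lambda_n^+}(|a_\lambda|^2-1).
\]
This is an average of $\Nn/2$ i.i.d.\ variables with mean zero and variance one.

\subsection{Notation}

We write $\phi$ and $\Phi$ for the standard Gaussian density and distribution function, and $\phi_\eps$ for the centred Gaussian density of variance $\eps$. The letters $C,c$ denote positive absolute constants, which may change from line to line.

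In the proofs we dilate the torus by the factor $\kappa:=\sqrt{E_n/2}$ and work with
\[
f(x):=f_n(x/\kappa)=\frac1{\sqrt{\Nn}}\sum_{\lambda\in\Lambda_n}a_\lambda e^{i\langle\omega_\lambda,x\rangle},\qquad \omega_\lambda:=\sqrt2\,\frac{\lambda}{|\lambda|},\qquad x\in\R^2 .
\]
The mean of a $\kappa\Z^2$-periodic function $h$ is denoted by $\Av[h]:=\kappa^{-2}\int_{[0,\kappa]^2}h$. The symmetric matrix $\Nn^{-1}\sum_{\lambda}\omega_\lambda\omega_\lambda^t$ has trace $2$ and commutes with the quarter turn, so it is the identity $I$. It follows that $(f(x),\nabla f(x))$ is a standard Gaussian vector in $\R^3$. Finally, we set
\[
J(x):=\big(f(x),\nabla f(x),\nabla^2f(x)\big)\in\R\times\R^2\times\R^{2\times2}=\R^7 .
\]

\section{Main results}

For $u\in\R$, let $\LK_2(n;u)$, $\LK_1(n;u)$ and $\LK_0(n;u)$ be the area, half the boundary length and the Euler-Poincar\'e characteristic of $\{x\in\T:f_n(x)\ge u\}$. These are the Lipschitz-Killing curvatures of that set. Define
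\[
m_2(u):=1-\Phi(u),\qquad m_1(u):=\sqrt{\frac\pi8}\,\phi(u),\qquad m_0(u):=\frac{u\phi(u)}{2\pi},
\]
and $c_k(u):=-\frac u2\,m_k'(u)$. Explicitly,
\[
c_2(u)=\frac12u\phi(u),\qquad c_1(u)=\frac12\sqrt{\frac\pi8}\,u^2\phi(u),\qquad c_0(u)=\frac{(u^2-1)u\phi(u)}{4\pi}.
\]

\begin{theorem}\label{main}
For all $k\in\{0,1,2\}$, $n\in S$ and $u\in\R$ we have $\E[\LK_k(n;u)]=m_k(u)\big(\sqrt{E_n/2}\big)^{2-k}$ and
\[
\LK_k(n;u)-\E[\LK_k(n;u)]=c_k(u)\left(\sqrt{\frac{E_n}2}\right)^{2-k}W_n+\mathcal R_k(n;u),
\]
where $\mathcal R_k(n;u)$ is uncorrelated with $W_n$ and, for an absolute constant $C$,
\begin{equation}\label{err}
\E\big[\mathcal R_k(n;u)^2\big]\le C\,\frac{E_n^{2-k}}{\Nn^2}.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.4]{CMR} with one hypothesis removed. For $k=0$, the bound \eqref{err} is proved there under \cite[Condition 2.2]{CMR}. That condition asks for a uniform bound on the second factorial moment of the Euler-Poincar\'e characteristic in a square of side $E_n^{-1/2}$, and it is observed in \cite{CMR} to hold along a sequence of density one. The consequences of the theorem now hold along every sequence with $\Nn\to\infty$. We record the basic ones.

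\begin{corollary}\label{cor}
Uniformly in $n$ and $u$,
\[
\Var(\LK_k(n;u))=\Big(\frac{E_n}2\Big)^{2-k}\Big(\frac{2c_k(u)^2}{\Nn}+O(\Nn^{-2})\Big).
\]
Let $\Nn\to\infty$. If $c_k(u)\neq0$, the standardized variable $\LK_k(n;u)$ converges in law to a standard Gaussian. If also $c_{k'}(u')\ne0$, its correlation with $\LK_{k'}(n;u')$ tends to the sign of $c_k(u)c_{k'}(u')$.
\end{corollary}

\begin{remark}[Nodal case]
By \cite{KKW}, $\Var(\LK_1(n;0))$ has exact order $E_n/\Nn^2$ as $\Nn\to\infty$. Since $c_1(0)=0$, the power of $\Nn$ in \eqref{err} cannot be improved in general.
\end{remark}

\section{Outline of the paper}

\subsection{On the proofs}

Fix $k$, $n$ and $u$. For $\eps>0$ define a function of $(t,p,H)\in\R\times\R^2\times\R^{2\times2}$ by
\[
F(t,p,H):=\begin{cases}
\mathbf 1_{\{t\ge u\}}, & k=2,\\[2pt]
\frac12\phi_\eps(t-u)\,|p|, & k=1,\\[2pt]
\mathbf 1_{\{t\ge u\}}\,\phi_\eps(p_1)\phi_\eps(p_2)\det H, & k=0,
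\end{cases}
\]
and put
\[
Y(x):=F(J(x)),\qquad L_\eps:=\Av[Y].
\]
These variables grow at most quadratically in the coefficients $a_\lambda$, so all their moments are finite. They give the usual approximation of the curvatures.

\begin{lemma}\label{approx}
Almost surely, $L_\eps\to\kappa^{k-2}\LK_k(n;u)$ as $\eps\to0$.
\end{lemma}

Let $\mathcal P_3$ be the space of polynomials of degree at most three in the real and imaginary parts of the $a_\lambda$. It is the sum of the Wiener chaoses of orders $0$ to $3$. For a square-integrable functional $X$ of $f$, we write $X^\perp$ for $X$ minus its orthogonal projection onto $\mathcal P_3$. Theorem \ref{main} follows from the next two statements.

\begin{proposition}\label{low}
The projection of $L_\eps$ onto $\mathcal P_3$ is $\alpha_\eps+\beta_\eps W_n$, where the constants satisfy $\alpha_\eps\to m_k(u)$ and $\beta_\eps\to c_k(u)$ as $\eps\to0$.
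\end{proposition}

\begin{proposition}\label{high}
For every $\eps>0$ we have $\E[(L_\eps^\perp)^2]\le C\Nn^{-2}$.
\end{proposition}

In Proposition \ref{low}, translation invariance leaves only a constant and the terms $|a_\lambda|^2-1$. The coefficient of such a term is the derivative of $\E[L_\eps]$ with respect to the variance of $a_\lambda$. This expected value depends only on the eigenvalues of the covariance matrix of $\nabla f$, which forces all the coefficients to be equal.

In Proposition \ref{high}, we write $L_\eps$ as an average of integrals over unit squares. Once $\mathcal P_3$ is removed, the covariance of two such integrals is controlled by the fourth power of the correlations of $J$ between the squares. For small correlations this is Taylor's formula. For the others a second moment bound on one square is enough, and we obtain it from a deterministic inequality.

\subsection{Discussion}

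\subsubsection{Previous work}

The proof in \cite{CMR}, like its spherical predecessor \cite{CM}, starts from the full chaotic expansion of each functional. For $k=0$ this requires a Cholesky factorization of the covariance of the gradient and Hessian. The second chaos is then assembled from a table of truncated Gaussian moments, which depend on the angular distribution of $\Lambda_n$ in a way that cancels at the end. The higher chaoses are estimated term by term and summed, following \cite{DNPR,PR}, after singular pairs of squares have been set aside.

The second chaos of the boundary length had been identified through Green's formula by Rossi \cite{Ros}, and Vidotto \cite{Vid} extended that method to the Euler-Poincar\'e characteristic. Her argument also starts from the chaotic expansion and does not address the remainder. We know of no earlier unconditional proof of \eqref{err} for $k=0$.

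The proof below keeps the orthogonal decomposition of \cite{MPRW,CMR} and uses none of the lemmas of those papers. It dispenses with the Hermite coefficients, the Cholesky factorization, the estimates for individual chaoses and the counting of singular squares.

\subsubsection{Further remarks}

\begin{remark}[On the leading term]
The calculation of the mean in \S\ref{sec-low} is classical, see \cite[Chapter 11]{AT}. Gass \cite{Gass} explains second chaos cancellations in spectral terms, and the role of the norm of the wave is studied in \cite{GMPPS}. For the Gaussian free field, McAuley and Muirhead \cite{MM} obtain chaotic components by differentiating an expectation under perturbations of the field.
\end{remark}

\begin{remark}[On the remainder]
The separate treatment of weakly and strongly correlated points comes from \cite{ORW,RW,KKW}, and Taylor expansion of a two-point function in the correlations is central to \cite{KKW}. The Cauchy-Schwarz bound on squares of the size of a wavelength is used as in \cite{DNPR,CMR}. Lemma \ref{far} is a variant of Arcones' inequality \cite{Arc} that needs only an $L^1$ bound on the integrand. The count of quadruples in \S\ref{sec-end} is Zygmund's \cite{Zyg}.
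\end{remark}

\begin{remark}[On local moments]
General moment bounds for critical points, such as \cite{GS}, assume that the higher derivatives of the field form a non-degenerate vector. Here even the Hessian may be degenerate or nearly so, because $\Lambda_n$ can cluster around four directions (see \cite{KKW}). We use instead Yomdin's method \cite{Yom} of bounding the fibres of a smooth map by those of its Taylor polynomials; see also \cite{LS}. In the integrated form of Lemma \ref{count}, it needs only the non-degeneracy of $(f(x),\nabla f(x))$.
\end{remark}

\subsection{Plan}

In \S\ref{sec-proofs} we prove Lemma \ref{approx} and deduce the main results from the two propositions, which are proved in \S\ref{sec-low} and \S\ref{sec-high}. Appendix \ref{sec-app} proves the deterministic inequality.

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Wiener chaos}\label{sec-chaos}

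Every square-integrable functional $X=X(f)$ is an orthogonal sum $\sum_{q\ge0}\Proj[X|q]$, whose partial sum up to $q$ is the projection of $X$ onto the polynomials of degree at most $q$ in the coefficients. Let $\tilde f$ be an independent copy of $f$ and put $f^s:=sf+\sqrt{1-s^2}\,\tilde f$. Mehler's formula states that, for square-integrable $X$ and $X'$,
\begin{equation}\label{mehler}
\E\big[X(f)X'(f^s)\big]=\sum_{q\ge0}s^q\,\E\big[\Proj[X|q]\Proj[X'|q]\big],\qquad 0\le s\le1 .
\end{equation}
See \cite[\S2.2 and \S2.8]{NP} for both facts.

Translating $f$ by $y$ multiplies each $a_\lambda$ by $e^{i\langle\omega_\lambda,y\rangle}$. This linear map preserves the Gaussian measure and the space $\mathcal P_3$. Hence translations commute with $X\mapsto X^\perp$.

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{approx}]
Regard $f$ as a function on $\R^2/\kappa\Z^2$. The $k$-th curvature of $\{f\ge u\}$ is $\kappa^k\LK_k(n;u)$, and we must show that $\kappa^2L_\eps=\int Y$ converges to it. For $k=2$ the two are equal.

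For fixed $x$, the linear map $a\mapsto(f(x),\nabla f(x))$ is onto $\R^3$. We use the parametric form of Sard's theorem \cite[\S2.3]{GP}: if $(a,x)\mapsto g_a(x)$ is a smooth submersion, then a given point is a regular value of $g_a$ for almost every $a$. Thus, almost surely, $0$ is a regular value of $\nabla f$ and $(u,0)$ is a regular value of $(f,\nabla f)$. The latter value is then not attained, since the domain has dimension two. So $f$ has finitely many critical points, all non-degenerate and none at level $u$.

For $k=1$, the coarea formula gives $\int Y=\frac12\int\phi_\eps(t-u)\operatorname{length}\{f=t\}\,dt$. The length is integrable in $t$ and continuous at the regular value $u$, so the claim follows.

For $k=0$, choose disjoint connected neighbourhoods of the critical points on which $\nabla f$ is a diffeomorphism and $f\ne u$. Outside them $Y\to0$ uniformly. Inside them we change variables to $p=\nabla f(x)$ and obtain
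\[
\int Y\longrightarrow\sum_{x:\ \nabla f(x)=0,\ f(x)>u}\sign\det\nabla^2f(x).
\]
By Morse's formula \cite[\S5]{Mil}, applied to $-f$, this sum is the Euler-Poincar\'e characteristic of $\{f\ge u\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{low} and \ref{high}]
By Lemma \ref{approx} and Proposition \ref{low}, almost surely
\[
L_\eps^\perp=L_\eps-\alpha_\eps-\beta_\eps W_n\longrightarrow R:=\kappa^{k-2}\LK_k(n;u)-m_k(u)-c_k(u)W_n .
\]
Proposition \ref{high} and Fatou's lemma give $\E[R^2]\le C\Nn^{-2}$. The variables $L_\eps^\perp$ are bounded in $L^2$, so they also converge weakly to $R$. Therefore $\E[R]=\E[RW_n]=0$, and the theorem holds with $\mathcal R_k(n;u)=\kappa^{2-k}R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The variance formula follows from the theorem and $\Var(W_n)=2/\Nn$. If $c_k(u)\neq0$, the standardized curvature differs from $\sign(c_k(u))\sqrt{\Nn/2}\,W_n$ by a variable that tends to zero in $L^2$. This gives the limiting correlation, and the classical Central Limit Theorem gives the limiting law.
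\end{proof}

\section{Second chaotic components}\label{sec-low}

\subsection{The mean as a function of the variances}

For positive numbers $v=(v_\lambda)_{\lambda\in\Lambda_n^+}$, let $\E_v$ denote expectation when the $a_\lambda$ are independent with densities $(\pi v_\lambda)^{-1}e^{-|z|^2/v_\lambda}$. The field $f$ is still stationary. Put
\[
V:=\frac2{\Nn}\sum_{\lambda\in\Lambda_n^+}v_\lambda\,\omega_\lambda\omega_\lambda^t,\qquad \sigma^2:=\frac12\tr V .
\]
The original model is $v\equiv1$, for which $V=I$.

\begin{lemma}\label{mean}
We have $\E_v[L_\eps]=\Psi_\eps(V)$, where, for a standard Gaussian vector $\xi\in\R^2$,
\[
\Psi_\eps(V):=\begin{cases}
1-\Phi(u/\sigma), & k=2,\\[4pt]
\frac12\,\phi_{\sigma^2+\eps}(u)\,\E\sqrt{\xi^tV\xi}, & k=1,\\[4pt]
\dfrac{\det V}{2\pi\sqrt{\det(V+\eps I)}}\,\dfrac{u\,\phi(u/\sigma)}{\sigma^3}, & k=0.
\end{cases}
\]
\end{lemma}

\begin{proof}
By stationarity $\E_v[L_\eps]=\E_v[F(J(0))]$, and
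\[
J(0)=\frac2{\sqrt{\Nn}}\sum_{\lambda\in\Lambda_n^+}\big(\operatorname{Re}a_\lambda,\ -\omega_\lambda\operatorname{Im}a_\lambda,\ -\omega_\lambda\omega_\lambda^t\operatorname{Re}a_\lambda\big).
\]
So $f(0)$ has variance $\sigma^2$, while $\nabla f(0)$ has covariance $V$ and is independent of $(f(0),\nabla^2f(0))$. This settles the cases $k=1,2$.

The same formula gives $\E_v[f(0)\nabla^2f(0)]=-V$. Hence
\begin{equation}\label{regr}
\nabla^2f(0)=-\sigma^{-2}f(0)\,V+H',
\end{equation}
where $H'$ is centred and independent of $(f(0),\nabla f(0))$. It also gives $\E_v[\det\nabla^2f(0)]=0$, because $\det(\omega_\lambda\omega_\lambda^t)=0$. Together these imply
\[
\E_v\big[\det\nabla^2f(0)\,\big|\,f(0)\big]=\frac{\det V}{\sigma^2}\Big(\frac{f(0)^2}{\sigma^2}-1\Big).
\]
The case $k=0$ now follows from $\int_s^\infty(t^2-1)\phi(t)\,dt=s\phi(s)$ and the Gaussian convolution identity $\E_v[\phi_\eps(\partial_1f(0))\phi_\eps(\partial_2f(0))]=(2\pi)^{-1}\det(V+\eps I)^{-1/2}$.
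\end{proof}

\subsection{Proof of Proposition \ref{low}}

\begin{proof}
Since $L_\eps$ is invariant under translations of $f$, so is its projection onto $\mathcal P_3$. Written as a polynomial in the $a_\lambda$, $\lambda\in\Lambda_n$, the projection therefore contains only monomials $a_{\lambda_1}\cdots a_{\lambda_q}$ with $\lambda_1+\dots+\lambda_q=0$. There are none with $q=1$. There are none with $q=3$ either, since they would give an equilateral lattice triangle, whose area $\sqrt3\,n/4$ is irrational. Those with $q=2$ are the $|a_\lambda|^2$. As the variables $1$ and $|a_\lambda|^2-1$, $\lambda\in\Lambda_n^+$, are orthonormal, the projection is
\[
\Psi_\eps(I)+\sum_{\lambda\in\Lambda_n^+}b_\lambda(|a_\lambda|^2-1),\qquad b_\lambda:=\E\big[L_\eps(|a_\lambda|^2-1)\big].
\]

The logarithmic derivative of $(\pi v_\lambda)^{-1}e^{-|z|^2/v_\lambda}$ at $v_\lambda=1$ is $|z|^2-1$. Differentiating under the integral sign in Lemma \ref{mean}, we get
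\[
b_\lambda=\frac{\partial}{\partial v_\lambda}\E_v[L_\eps]\Big|_{v\equiv1}=\frac2{\Nn}\,D\Psi_\eps(I)\big[\omega_\lambda\omega_\lambda^t\big].
\]
The function $\Psi_\eps$ is defined on all positive definite matrices and is invariant under orthogonal conjugation. Its differential at $I$ is thus a multiple of the trace:
\[
D\Psi_\eps(I)[B]=\frac{\beta_\eps}2\tr B,\qquad\text{where}\quad\beta_\eps:=\frac{d}{dt}\Psi_\eps(tI)\Big|_{t=1}.
\]
Since $\tr(\omega_\lambda\omega_\lambda^t)=2$, every $b_\lambda$ equals $2\beta_\eps/\Nn$. So the projection is $\alpha_\eps+\beta_\eps W_n$ with $\alpha_\eps:=\Psi_\eps(I)$.

Finally, the formulae for $\Psi_\eps(V)$ are jointly smooth near $(\eps,V)=(0,I)$. As $\E|\xi|=\sqrt{\pi/2}$, they give $\Psi_0(tI)=m_k(u/\sqrt t)$ in all three cases. Hence $\alpha_\eps\to m_k(u)$ and $\beta_\eps\to-\frac u2m_k'(u)=c_k(u)$.
\end{proof}

\section{Higher order chaotic components}\label{sec-high}

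Let $K(x):=\E[J(0)J(x)^t]$, a $7\times7$ matrix, and let $|K(x)|$ be its Hilbert-Schmidt norm. Put $Q:=[0,1]^2$. No constant below depends on $n$, $u$ or $\eps$.

\subsection{Weakly correlated points}

\begin{lemma}\label{far}
There is an absolute constant $\eta>0$ such that, whenever $|K(x)|\le\eta$,
\[
\big|\E[Y(0)^\perp Y(x)^\perp]\big|\le C|K(x)|^4 .
\]
\end{lemma}

\begin{proof}
Let $J^s$ be defined like $J$, with $f^s$ in place of $f$, and set $\Gamma(s):=\E[F(J(0))F(J^s(x))]$. By \eqref{mehler},
\[
\E[Y(0)^\perp Y(x)^\perp]=\Gamma(1)-\sum_{q=0}^3\frac{\Gamma^{(q)}(0)}{q!}.
\]
By Taylor's formula it suffices to prove $|\Gamma^{(4)}|\le C|K(x)|^4$ on $[0,1]$.

The vector $J(0)$ has no density, so we add noise to its Hessian part. Let $G$ be a $2\times2$ matrix with four independent standard Gaussian entries, and let $N:=(0,0,G)$. Since $\E[\det(H+G)]=\det H$ for every $H$, we have $\E[F(z+N)]=F(z)$ for every $z\in\R^7$. Taking $N$ and a copy $N'$ independent of each other and of the fields, we get
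\[
\Gamma(s)=\E\big[F(J(0)+N)\,F(J^s(x)+N')\big].
\]
Let $\Sigma$ be the covariance matrix of $J(0)+N$. Its entries are bounded by $C$. By \eqref{regr} with $V=I$, it dominates the covariance matrix of $(f(0),\nabla f(0),G-f(0)I)$. This last matrix is positive definite and does not depend on $n$; let $2\eta$ be its least eigenvalue.

The pair $(J(0)+N,\,J^s(x)+N')$ is centred Gaussian with covariance
\[
\Sigma_s=\begin{pmatrix}\Sigma&sK(x)\\ sK(x)^t&\Sigma\end{pmatrix}.
\]
If $|K(x)|\le\eta$, the eigenvalues of $\Sigma_s$ lie in $[\eta,C]$. On this compact set of matrices, each derivative of the Gaussian density with respect to the covariance is the density times a polynomial with bounded coefficients. As $\Sigma_s$ is affine in $s$, the density $p_s$ of the pair satisfies
\[
|\partial_s^jp_s(z,z')|\le C|K(x)|^je^{-c|z|^2-c|z'|^2},\qquad 0\le j\le4 .
\]
We may therefore differentiate under the integral sign, and
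\[
|\Gamma^{(4)}(s)|\le C|K(x)|^4\Big(\int_{\R^7}|F(z)|e^{-c|z|^2}dz\Big)^2 .
\]
The last integral is bounded uniformly in $u$ and $\eps$, because $\int\phi_\eps=1$.
\end{proof}

\subsection{The contribution of one square}

The following deterministic inequality is proved in Appendix \ref{sec-app}.

\begin{lemma}\label{count}
Let $g:\R^2\to\R^2$ be smooth, and let $M>0$ bound the operator norms of $Dg,\dots,D^{16}g$ on $[-1,2]^2$. For every Borel probability density $w$ on $\R^2$,
\[
\Big(\int_Qw(g)\,|\det Dg|\Big)^4\le CM^2\int_Qw(g).
\]
\end{lemma}

\begin{lemma}\label{near}
We have $\E\big[(\int_Q|Y|)^2\big]\le C$.
\end{lemma}

\begin{proof}
For $k=2$ we have $|Y|\le1$. For $k=0$ we have $|Y|\le w(g)|\det Dg|$ with
\[
g=\nabla f,\qquad w(z)=\phi_\eps(z_1)\phi_\eps(z_2).
\]
For $k=1$, the inequality $|\nabla f|\le|\partial_1f|+|\partial_2f|$ bounds $|Y|$ on $Q$ by the sum of two such terms, with
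\[
g(x)=(f(x),x_j),\quad j=1,2,\qquad w(z)=\phi_\eps(z_1-u)\mathbf 1_{[0,1]}(z_2).
\]
In each case $\E[w(g(x))]\le1$, since $f(x)$ and $\nabla f(x)$ have densities bounded by $1$. By the Sobolev embedding $W^{2,2}\subset C^0$ on a square, we may take
\[
M^2=C+C\sum_{|\gamma|\le19}\int_{[-1,2]^2}|\partial^\gamma f|^2 .
\]
Then $\E[M^2]\le C$, because $\E[|\partial^\gamma f(x)|^2]\le2^{|\gamma|}$. Lemma \ref{count} and the Cauchy-Schwarz inequality give
\[
\E\Big[\Big(\int_Qw(g)|\det Dg|\Big)^2\Big]\le C\,\E[M^2]^{1/2}\,\E\Big[\int_Qw(g)\Big]^{1/2}\le C.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{high}}\label{sec-end}

\begin{proof}
Put $X(x):=\int_{x+Q}Y$, and let $\rho(x)$ be the maximum of $|K|$ on $x+[-1,1]^2$. We claim that for every $x$,
\begin{equation}\label{key}
\big|\E[X(0)^\perp X(x)^\perp]\big|\le C\rho(x)^4 .
\end{equation}
If $\rho(x)\le\eta$, use stationarity and integrate the bound of Lemma \ref{far} over $Q\times(x+Q)$. If $\rho(x)>\eta$, then Cauchy-Schwarz, stationarity and Lemma \ref{near} bound the left side by $\E[X(0)^2]\le C\le C\eta^{-4}\rho(x)^4$.

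Since $L_\eps=\Av[X]$, stationarity and \eqref{key} give $\E[(L_\eps^\perp)^2]\le C\Av[\rho^4]$. The Sobolev embedding $W^{1,4}\subset C^0$ on a square gives $\rho(x)^4\le C\int_{x+[-1,1]^2}(|K|^4+|\nabla K|^4)$. Averaging over $x$, we obtain
\[
\E[(L_\eps^\perp)^2]\le C\Av\big[|K|^4+|\nabla K|^4\big].
\]
Every entry of $K$ or $\nabla K$ has the form $h(x)=\Nn^{-1}\sum_{\lambda\in\Lambda_n}h_\lambda e^{i\langle\omega_\lambda,x\rangle}$ with $|h_\lambda|\le C$. Hence
\[
\Av[|h|^4]\le C\Nn^{-4}\,\#\{(\lambda_1,\dots,\lambda_4)\in\Lambda_n^4:\lambda_1+\lambda_2=\lambda_3+\lambda_4\}.
\]
Exactly $\Nn^2$ of these quadruples have $\lambda_1+\lambda_2=0$. For any other pair $(\lambda_1,\lambda_2)$, the point $\lambda_3$ lies on two distinct circles, which leaves at most two choices. So there are at most $3\Nn^2$ quadruples, and the proposition follows.
\end{proof}

\appendix

\section{Proof of Lemma \ref{count}}\label{sec-app}

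We use B\'ezout's theorem in the following form: a polynomial map $\R^2\to\R^2$ of degree at most $d$ has at most $d^2$ zeros at which its Jacobian determinant is non-zero.

\begin{proof}
Replacing $g$ by $g/M$ and $w$ by $M^2w(M\,\cdot)$, we may assume $M=1$. For $z\in\R^2$ let
\[
Z_z:=\{x\in Q:g(x)=z,\ \det Dg(x)\ne0\}.
\]
It is enough to prove that
\begin{equation}\label{fibre}
(\#Z_z)^4\le C\sum_{x\in Z_z}\frac1{|\det Dg(x)|}.
\end{equation}
Indeed, the area formula states that $\int_Qh\,|\det Dg|=\int\sum_{x\in Z_z}h(x)\,dz$ for Borel $h\ge0$. Using it twice, with Jensen's inequality and \eqref{fibre} in between, we get
\[
\Big(\int_Qw(g)|\det Dg|\Big)^4=\Big(\int w(z)\,\#Z_z\,dz\Big)^4\le C\int\sum_{x\in Z_z}\frac{w(z)}{|\det Dg(x)|}\,dz\le C\int_Qw(g).
\]

To prove \eqref{fibre}, let $Z$ be a finite non-empty subset of $Z_z$ and put $\delta:=\min_Z|\det Dg|\in(0,1]$. Since $Dg$ and $D^2g$ have norm at most $1$, for $x\in Z$ and $x+h\in[-1,2]^2$ we have
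\begin{equation}\label{lin}
|Dg(x)h|\ge\delta|h|,\qquad |g(x+h)-z-Dg(x)h|\le\tfrac12|h|^2 .
\end{equation}
So distinct points of $Z$ are at distance at least $2\delta$, and the open discs of radius $\delta$ around them are disjoint.

Cut $Q$ into $\lceil\delta^{-1/8}\rceil^2$ equal closed squares, and fix one of them, $Q'$. Let $P$ be the Taylor polynomial of degree $15$ of $g-z$ at the centre of $Q'$. The closed discs of radius $\delta$ around the points of $Z\cap Q'$ lie within distance $2\delta^{1/8}$ of this centre. On them,
\[
|P-(g-z)|\le\frac{(2\delta^{1/8})^{16}}{16!}<\frac{\delta^2}{4}.
\]
By Sard's theorem, after adding to $P$ a constant of norm less than $\delta^2/4$, we may assume that $0$ is a regular value of $P$. For $x\in Z\cap Q'$ and $|h|=\delta$, \eqref{lin} then gives
\[
|P(x+h)-Dg(x)h|<\delta^2\le|Dg(x)h| .
\]
Thus $h\mapsto P(x+h)$ and $h\mapsto Dg(x)h$ have the same winding number $\pm1$ around $0$ along the circle $|h|=\delta$. It follows that $P$ has a zero in the open disc around $x$.

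The discs are disjoint, so B\'ezout's theorem gives $\#(Z\cap Q')\le15^2$. Summing over the squares, $\#Z\le C\delta^{-1/4}$, and hence
\[
(\#Z)^4\le\frac C\delta\le C\sum_{x\in Z}\frac1{|\det Dg(x)|}.
\]
Taking the supremum over $Z$ proves \eqref{fibre}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AT} R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{Arc} M.~A. Arcones, Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors, \emph{Ann. Probab.} 22 (1994), 2242--2274.

\bibitem{CM} V. Cammarota and D. Marinucci, A quantitative central limit theorem for the Euler-Poincar\'e characteristic of random spherical eigenfunctions, \emph{Ann. Probab.} 46 (2018), 3188--3228.

\bibitem{CMR} V. Cammarota, D. Marinucci and M. Rossi, Lipschitz-Killing curvatures for arithmetic random waves, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 24 (2023), 1095--1147. Statements are numbered as in arXiv:2010.14165.

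\bibitem{DNPR} F. Dalmao, I. Nourdin, G. Peccati and M. Rossi, Phase singularities in complex arithmetic random waves, \emph{Electron. J. Probab.} 24 (2019), paper 71.

\bibitem{Gass} L. Gass, Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points, arXiv:2501.07356.

\bibitem{GMPPS} L. Gass, D. Marinucci, G. Peccati, F. Pistolato and M. Stecconi, Universal cancellations in uniform random waves, arXiv:2512.17076.

\bibitem{GS} L. Gass and M. Stecconi, The number of critical points of a Gaussian field: finiteness of moments, arXiv:2305.17586.

\bibitem{GP} V. Guillemin and A. Pollack, \emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{KKW} M. Krishnapur, P. Kurlberg and I. Wigman, Nodal length fluctuations for arithmetic random waves, \emph{Ann. of Math.} 177 (2013), 699--737.

\bibitem{LS} A. Lerario and M. Stecconi, What is the degree of a smooth hypersurface?, \emph{J. Singul.} 23 (2021), 205--235.

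\bibitem{MPRW} D. Marinucci, G. Peccati, M. Rossi and I. Wigman, Non-universality of nodal length distribution for arithmetic random waves, \emph{Geom. Funct. Anal.} 26 (2016), 926--960.

\bibitem{MM} M. McAuley and S. Muirhead, Limit theorems for the number of sign and level-set clusters of the Gaussian free field, arXiv:2501.14707.

\bibitem{Mil} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.

\bibitem{ORW} F. Oravecz, Z. Rudnick and I. Wigman, The Leray measure of nodal sets for random eigenfunctions on the torus, \emph{Ann. Inst. Fourier} 58 (2008), 299--335.

\bibitem{PR} G. Peccati and M. Rossi, Quantitative limit theorems for local functionals of arithmetic random waves, in \emph{Computation and Combinatorics in Dynamics, Stochastics and Control}, Abel Symposia 13, Springer, 2018.

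\bibitem{Ros} M. Rossi, \emph{The Geometry of Spherical Random Fields}, Ph.D. thesis, Universit\`a di Roma Tor Vergata, 2015.

\bibitem{RW} Z. Rudnick and I. Wigman, On the volume of nodal sets for eigenfunctions of the Laplacian on the torus, \emph{Ann. Henri Poincar\'e} 9 (2008), 109--130.

\bibitem{Vid} A. Vidotto, Random Lipschitz-Killing curvatures: reduction principles, integration by parts and Wiener chaos, arXiv:2108.01354.

\bibitem{Yom} Y. Yomdin, Global bounds for the Betti numbers of regular fibers of differentiable mappings, \emph{Topology} 24 (1985), 145--152.

\bibitem{Zyg} A. Zygmund, On Fourier coefficients and transforms of functions of two variables, \emph{Studia Math.} 50 (1974), 189--201.

\end{thebibliography}

\end{document}
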